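\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\ct}{ct}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Tensor product embeddings along the small order\\ in affine types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the affine Kac--Moody algebras of types $A_{n-1}^{(1)}$ and $C_n^{(1)}$, the module $V(\lambda)\otimes V(\mu)$ is shown to embed in $V(\lambda')\otimes V(\mu')$ whenever the two pairs have the same sum and the second is at least as balanced as the first on every connected part of the Dynkin diagram. This answers a question of Goertzen and Jeralds in these types. In type $A$ it strengthens a theorem of Fei and has a converse. In type $C$ it proves the affine Chari--Fourier--Sagaki conjecture.
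\bigskip

\centerline{\bf R\'esum\'e}
\smallskip

Pour les alg\`ebres affines de types $A_{n-1}^{(1)}$ et $C_n^{(1)}$, on montre que le produit tensoriel de deux modules int\'egrables de plus haut poids cro\^it le long du \emph{petit ordre} de Goertzen et Jeralds.
\end{abstract}

{\footnotesize\noindent 2020 Mathematics Subject Classification: 17B67, 17B10, 13A35}

\section*{Introduction}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with simple coroots $\alpha_c^\vee$, $c\in I$. For a dominant integral weight $\lambda$, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$. Let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights with $\lambda+\mu=\lambda'+\mu'$. For $h$ in the coroot lattice, consider the inequality
\begin{equation}\label{balance}
\min\big(\lambda(h),\mu(h)\big)\leq \min\big(\lambda'(h),\mu'(h)\big).
\end{equation}
Equivalently, $\lambda'(h)$ lies between $\lambda(h)$ and $\mu(h)$. The \emph{Chari--Fourier--Sagaki conjecture} \cite{cfs}, in its Kac--Moody form (\cite{bg} Question 1, \cite{gj} Conjecture 1.1), predicts an embedding of $\mathfrak g$-modules
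\begin{equation}\label{embed}
V(\lambda)\otimes V(\mu)\hookrightarrow V(\lambda')\otimes V(\mu')
\end{equation}
when \eqref{balance} holds for all positive real coroots.

For affine $\mathfrak g$ these are infinitely many conditions. Goertzen and Jeralds introduced the \emph{small order}, which requires \eqref{balance} only for the canonical central element $K$ and for the positive real coroots whose coefficients are at most those of $K$. They asked whether these finitely many conditions already imply \eqref{embed} (\cite{gj} Question 3.13). A positive answer implies the conjecture, and in general covers more pairs (\cite{gj} Proposition 3.12).

In this paper $\mathfrak g$ is of type $A_{n-1}^{(1)}$ or $C_n^{(1)}$, $n\geq2$, called type $A$ and type $C$ for short. In both cases $K=\sum_{c}\alpha_c^\vee$. Set $\lambda_c=\lambda(\alpha_c^\vee)$ and $\lambda(J)=\sum_{c\in J}\lambda_c$. The small order then reads
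\begin{equation}\label{small}
\min\big(\lambda(J),\mu(J)\big)\leq \min\big(\lambda'(J),\mu'(J)\big)\quad\text{for all connected } J\subset I,
\end{equation}
the case $J=I$ included. The main result (Theorem \ref{main}) is that \emph{\eqref{small} implies \eqref{embed}}. In type $A$, condition \eqref{small} is moreover equivalent to the persistence of \eqref{embed} when one and the same dominant weight is added to all four weights (Theorem \ref{converse}).

The multiplicity spaces are realized as spaces of polynomials on a unipotent group. Let $\cL(z)$ be the set of their lowest degree terms, where $z=(\lambda,\mu)$. Inversion in the group shows that $\cL(z)=\cL(\check z)$, where $\check z=(\mu,\lambda)$. The aim is to prove that $\cL(z)\subset\cL(z')$ for $z'=(\lambda',\mu')$. This is done in large characteristic $p$, where the \emph{Cartier operator} $T$ is available. In the simplest situation the inclusion is the composite
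\[
\begin{CD}
\cL(z) @>>> \cL(z')\\
@V{P\mapsto P^p}VV @AA{T}A\\
\cL\big((p-1)z+\check z\big) @>{\times S}>> \cL\big(pz'+2(p-1)\one\big)
\end{CD}
\]
in which $\one=(1,\dots,1)$ and $S$ is a product of determinants with $TS=1$. Such steps suffice in type $C$. In type $A$, the coroots which wind around the diagram have to be eliminated. The tool for this is an inequality between minors and traces of periodic matrices (Proposition \ref{ineq}), which allows $S$ to be perturbed.

In finite type $A$, the conjecture is due to Lam, Postnikov and Pylyavskyy (see \cite{lpp}, \cite{dp}) and was proved by Speyer \cite{sp}. Schur positivity is also treated in the preprint \cite{fo}, which the author could not consult, and no novelty is claimed here in finite type. For $A_1^{(1)}$, Goertzen and Jeralds obtained containment of supports under the hypothesis of the conjecture, and of saturated supports along the small order. Fei proved the conjecture in all types $A_{n-1}^{(1)}$ (\cite{f} Theorem C). His theorem assumes \eqref{balance} for every positive real coroot. It does not give, for instance, the embedding
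\[
V(2\Lambda_0)\otimes V(3\Lambda_1)\hookrightarrow V(\Lambda_0+\Lambda_1)\otimes V(\Lambda_0+2\Lambda_1)
\]
for $A_1^{(1)}$, where the $\Lambda_c$ are the fundamental weights. In this example, taken from \cite{gj}, \eqref{small} holds but \eqref{balance} fails at $\alpha_0^\vee+2K$. In type $C_n^{(1)}$, no earlier proof of the conjecture itself is known to the author.

Several ingredients appear in earlier work. Fei \cite{f} uses, in type $A$, the same chains of minors as in section 2, their Jacobian, the invariance of leading terms under inversion, and a description of facet normals in a cone of exponents. Frobenius splittings with maximal vanishing along a diagonal are due to Lakshmibai, Mehta and Parameswaran \cite{lmp}. In finite types $A$ and $C$ they were built from minors by Lauritzen and Thomsen \cite{lt}, \cite{th}. The proofs below do not depend on the results of these four papers.
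\bigskip

\centerline{\bf Contents of the paper}
\medskip

{\bf 1.} Multiplicities and leading forms
\medskip

{\bf 2.} The Cartier operator and the central minors
\medskip

{\bf 3.} An inequality between minors and traces
\medskip

{\bf 4.} Existence of the embeddings
\medskip

{\bf 5.} The converse in type $A$
\medskip

{\bf 6.} The other affine types and some open problems

\section{Multiplicities and leading forms}

In type $A$, let $r=n$, $I=\Z/n\Z$, and let $\bar a\in I$ be the residue of $a\in\Z$. In type $C$, let $r=2n$, $I=\{0,\dots,n\}$, and let $\bar a$ be the distance from $a$ to $2n\Z$. In both cases $\bar a\neq\overline{a+1}$. When a weight is used as a degree bound, it is identified with the vector $(\lambda_c)\in\Z^I$. Let $\rho=\sum_c\Lambda_c$ and $\one=(\rho,\rho)\in\Z^{2I}:=\Z^I\times\Z^I$. Inequalities between vectors, strict or not, are meant in every coordinate.

Fix a multiple $H\geq4n$ of $2n$. The ground field $\Bbbk$ is either $\mathbb C$, or $\mathbb F_p$ with $p>H$. Consider upper triangular matrices $(x_{ij})_{i,j\in\Z}$ with $x_{i+r,j+r}=x_{ij}$. Call $j-i$ the \emph{width} of the entry $x_{ij}$, and work modulo the ideal of matrices supported in width $>H$. In type $A$, let $\mathfrak a$ be the Lie algebra of all such matrices with zero diagonal. In type $C$, impose in addition
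\begin{equation}\label{sympl}
x_{ij}=(-1)^{j-i+1}x_{1-j,1-i}.
\end{equation}
Give the entry $(i,j)$ the weight $\sum_{a=i}^{j-1}\alpha_{\bar a}$. This grades $\mathfrak a$ by the root lattice. For $c\in I$, let $e_c=\sum_{\bar a=c}E_{a,a+1}$. Then $e_c\in\mathfrak a$ and $e_c^2=0$.

In type $A$, for $h=n,2n,\dots,H$, define the \emph{traces}
\[
\tau_h=\sum_{i=1}^{n}x_{i,i+h}.
\]
They vanish on $[\mathfrak a,\mathfrak a]$ and on the $e_c$. Let $\mathfrak n$ be their common kernel. Then $\mathfrak a=\mathfrak n\oplus\mathfrak z$, where $\mathfrak z$ is spanned by the central elements $\sum_iE_{i,i+h}$. In type $C$, let $\mathfrak n=\mathfrak a$.

Cut into blocks of size $r$, a periodic matrix becomes a loop in $\mathfrak{gl}_r$. The equations of $\mathfrak n$ say that the loop lies in $\mathfrak{sl}_n$, resp.\ $\mathfrak{sp}_{2n}$. By the loop realization (\cite{k} Chapter 7) and the Chevalley involution, the complex Lie algebra $\mathfrak n$ is therefore the quotient of $\mathfrak n_-\subset\mathfrak g$ by its root spaces of height $>H$. The $e_c$ correspond to the Chevalley generators.

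The law $X*Y=\log(\exp X\exp Y)$ makes $\mathfrak a$ and $\mathfrak n$ into unipotent groups, defined over $\Z[1/H!]$. Let $z=(\lambda,\mu)\in\Z^{2I}$. A polynomial $f$ on $\mathfrak a$ (or on $\mathfrak n$) is said to be \emph{bounded by} $z$ if
\[
\deg_t f(te_c*X)\leq\lambda_c,\qquad \deg_t f(X*te_c)\leq\mu_c\qquad\text{for all } c\in I,
\]
where $X$ is a generic element. The \emph{leading form} of $f\neq0$ is its nonzero homogeneous component of lowest ordinary degree. Let $\cL(z)$ be the set of leading forms of the nonzero polynomials on $\mathfrak a$ bounded by $z$.

\begin{lemma}\label{basic}{\ }
\smallskip

$i)$ $\cL(z)\cL(z')\subset\cL(z+z')$, and $\cL(z)\subset\cL(z')$ if $z\leq z'$.
\smallskip

$ii)$ $\cL(\lambda,\mu)=\cL(\mu,\lambda)$.
\smallskip

$iii)$ In type $A$, $\tau_h\in\cL(0)$.
\end{lemma}

\begin{proof}
Statement $i)$ is clear. The inverse of $X$ is $-X$. Hence $f(X)\mapsto f(-X)$ exchanges the two bounds, and it preserves the leading form up to sign. This gives $ii)$. By the Campbell--Hausdorff formula, $\tau_h(X*Y)=\tau_h(X)+\tau_h(Y)$, which gives $iii)$.
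\end{proof}

\begin{proposition}\label{reduction}
Let $\lambda,\mu,\lambda',\mu'$ be dominant integral, with $\lambda+\mu=\lambda'+\mu'$. Assume that for every $H$, the inclusion $\cL(\lambda,\mu)\subset\cL(\lambda',\mu')$ holds over $\mathbb F_p$ for all large $p$. Then there is an embedding \eqref{embed}.
\end{proposition}

\begin{proof}
Both tensor products are completely reducible (\cite{k} \S10.7), so it suffices to compare the multiplicities of $V(\lambda+\mu-\beta)$. Fix $\beta$ and take $H$ at least equal to its height. Let $W(\lambda,\mu)$ be the finite-dimensional space of polynomials on $\mathfrak n$ of weight $\beta$ which are bounded by $(\lambda,\mu)$.

Over $\mathbb C$, the multiplicity in $V(\lambda)\otimes V(\mu)$ equals $\dim W(\lambda,\mu)$. This is classical (see \cite{prv}, and \cite{f} Proposition 1.1). Indeed, let $U=U(\mathfrak n_-)$, with generators $f_c$. Then $V(\lambda)=U/\sum_c Uf_c^{\lambda_c+1}$, so the antipode identifies the $\mathfrak n_-$-coinvariants of $V(\lambda)\otimes V(\mu)$ with
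\[
U\Big/\Big(\sum_c f_c^{\lambda_c+1}U+\sum_c Uf_c^{\mu_c+1}\Big).
\]
The coinvariants are the sum of the highest weight lines of the summands, and the dual of their part of degree $\beta$ is $W(\lambda,\mu)$.

The space $W(\lambda,\mu)$ is the kernel of a matrix with entries in $\Z[1/H!]$. Its dimension is therefore the same over $\mathbb F_p$ for large $p$, and likewise for $W(\lambda',\mu')$. Take such a $p$.

Let $P$ be the leading form of an element of $W(\lambda,\mu)$. The projection $\mathfrak a\to\mathfrak n$ is a homomorphism fixing the $e_c$, so the pull-back of $P$ lies in $\cL(\lambda,\mu)$. By assumption it is the leading form of a polynomial bounded by $(\lambda',\mu')$. Restrict that polynomial to $\mathfrak n$ and take its component of weight $\beta$. The result lies in $W(\lambda',\mu')$ and has leading form $P$. Since the leading forms of a space $W$ of polynomials span a space of dimension $\dim W$, it follows that $\dim W(\lambda,\mu)\leq\dim W(\lambda',\mu')$.
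\end{proof}

\section{The Cartier operator and the central minors}

Recall the Cartier operator $C$ on rational differential forms of top degree on an affine space over $\mathbb F_p$ (see \cite{bk} \S1.3). It is additive, independent of coordinates, and satisfies $C(f^p\omega)=f\,C(\omega)$. If $y_1,\dots,y_N$ are algebraically independent generators of the function field and $dy/y=\bigwedge_j dy_j/y_j$, then for $m\in\Z^N$
\begin{equation}\label{cartier}
C(y^m\,dy/y)=\begin{cases}y^{m/p}\,dy/y&\text{if } m\in p\Z^N,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $dx$ be a constant volume form on $\mathfrak a$, and define $T$ on $\mathbb F_p[\mathfrak a]$ by $(Tf)\,dx=C(f\,dx)$. A polynomial automorphism has constant Jacobian. So in \emph{any} system of polynomial coordinates, $T$ sends $\prod y_j^{m_j}$ to $\prod y_j^{(m_j+1)/p-1}$ if these exponents are integers, and to $0$ otherwise. Moreover $T(f^pg)=f\,Tg$.

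\begin{lemma}\label{trace}
Let $z\in\Z^{2I}$ and $P\in\cL\big(pz+2(p-1)\one\big)$. If $TP\neq0$, then $TP\in\cL(z)$.
\end{lemma}

\begin{proof}
Write $z=(\lambda,\mu)$. Let $f$ be bounded by $pz+2(p-1)\one$, with leading form $P$. The operator $T$ sends degree $m$ to degree $(m+N)/p-N$, where $N=\dim\mathfrak a$. Hence $TP$ is the leading form of $Tf$.

Let $\mathfrak a_c$ be the sum of the weight spaces of $\mathfrak a$ other than $\Bbbk e_c$. It is an ideal, and $(t,Y)\mapsto te_c*Y$ is an isomorphism of varieties from $\Bbbk\times\mathfrak a_c$ onto $\mathfrak a$. In these coordinates, the left bound at $c$ is a bound on the degree in $t$. Now
\[
\deg_t Tf\leq\frac{p\lambda_c+2(p-1)+1}{p}-1<\lambda_c+1 .
\]
The right bounds are treated in the same way.
\end{proof}

For $k\geq1$ and $2k-1\leq j-i\leq H$, define the polynomial
\[
M_k(i,j)=\det\big(x_{i+a,\,j-b}\big)_{0\leq a,b<k},
\]
and set $M_0=1$. The \emph{central minors} are the $\Delta_{ij}=M_k(i,j)$ with $j-i\in\{2k-1,2k\}$. By convention $\Delta_{ij}=1$ if $j\leq i$.

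Let $B=\{1,\dots,2n\}$ in type $A$ and $B=\{1,\dots,2n+1\}$ in type $C$. The $x_{ij}$ with $i+j\in B$ and $0<j-i\leq H$ are linear coordinates on $\mathfrak a$. Every other entry equals, up to sign, a coordinate of the same width. Expansion of the determinant gives
\begin{equation}\label{triang}
\Delta_{ij}=x_{ij}\,\Delta_{i+1,j-1}+\text{ a polynomial in entries of width}<j-i .
\end{equation}
By induction on the width, the $\Delta_{ij}$ with $i+j\in B$ are algebraically independent, and every $x_{ij}$ is a Laurent polynomial in them, with integer coefficients independent of $\Bbbk$. From now on \emph{Laurent polynomial} refers to these variables, and $\ct$ denotes the constant term.

For $b\in B$, let $\Theta_b$ be the widest $\Delta_{ij}$ with $i+j=b$, and let $\Theta=\prod_{b\in B}\Theta_b$.

\begin{lemma}\label{constant}
Let $f$ be a Laurent polynomial over $\mathbb F_p$ whose exponents have absolute value $<p$, and assume that $\Theta^{p-1}f\in\mathbb F_p[\mathfrak a]$. Then $T(\Theta^{p-1}f)=\ct f$. In particular $T(\Theta^{p-1})=1$.
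\end{lemma}

\begin{proof}
By \eqref{triang}, the Jacobian of the variables $\Delta_{ij}$ is the product of all of them except the $\Theta_b$. So $dx$ can be normalized by $dx=\Theta\,d\Delta/\Delta$. By \eqref{cartier},
\[
C(\Theta^{p-1}f\,dx)=\Theta\,C(f\,d\Delta/\Delta)=(\ct f)\,dx .\qedhere
\]
\end{proof}

\begin{lemma}\label{degrees}
Let $i+j\in B$. If $i+j=2c+1$, then $\Delta_{ij}\in\cL(\Lambda_c,\Lambda_c)$. If $i+j=2c$, then $\Delta_{ij}\in\cL(\Lambda_{c-1},\Lambda_c)=\cL(\Lambda_c,\Lambda_{c-1})$.
\end{lemma}

\begin{proof}
Write $\Delta_{ij}=M_k(i,j)$, and let $f(X)$ be the same minor of $\exp X$. Its leading form is $\Delta_{ij}$. Left multiplication by $\exp(te_d)=1+te_d$ adds $t$ times row $a+1$ to row $a$ whenever $\bar a=d$. This does not affect the minor unless $a$ is its last row $i+k-1$, in which case the result has degree at most $1$ in $t$. Similarly, right multiplication matters only when it adds column $j-k$ to column $j-k+1$. So $f$ is bounded by $(\Lambda_{\overline{i+k-1}},\Lambda_{\overline{j-k}})$, which is the stated pair.
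\end{proof}

\section{An inequality between minors and traces}

In this section $\mathfrak g$ is of type $A$. Let
\[
D=\prod_{i=1}^n M_n(i,i+2n-1),\qquad E=\prod_{i=1}^n M_{H/2}(i,i+H)=\prod_{c=1}^n\Theta_{2c}.
\]
Work first in characteristic $0$. Give arbitrary real weights to the variables $\Delta_{ij}$. Let $\deg$ be the largest weight of a monomial occurring in a Laurent polynomial.

\begin{proposition}\label{ineq}
There are rational numbers $a,b\geq0$, independent of the weights, such that
\[
(n-1)\deg E\leq(n-2)\deg D+a\deg\tau_n+b\deg\tau_H .
\]
\end{proposition}

\begin{proof}
For $k\geq1$ and $2k+1\leq j-i\leq H$, the Desnanot--Jacobi identity reads
\begin{equation}\label{DJ}
\begin{split}
M_k(i,j)\,M_k(i+1,j-1)={}&M_{k+1}(i,j)\,M_{k-1}(i+1,j-1)\\
&+M_k(i,j-1)\,M_k(i+1,j).
\end{split}
\end{equation}
Call a rational function \emph{positive} if it is a quotient of two nonzero Laurent polynomials with nonnegative coefficients. Every $M_k(i,j)$ is positive. This follows from \eqref{DJ} by induction on $j-i-2k$ and then on $k$, an argument familiar in total positivity (see e.g.\ \cite{kw}). No cancellation occurs in a sum of positive functions, so its degree is the largest degree of a summand.

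Let $d_k(h)=\sum_{i=1}^n\deg M_k(i,i+h)$, so that $d_0=0$. Compare the left hand side of \eqref{DJ} with each term on the right, and sum over $i$. For $2k+1\leq h\leq H$ this gives
\begin{align}
d_k(h)+d_k(h-2)&\geq 2\,d_k(h-1),\label{convex}\\
d_k(h)-d_{k-1}(h-2)&\geq d_{k+1}(h)-d_k(h-2).\label{pivot}
\end{align}
By \eqref{convex}, $d_k$ is convex on $[2k-1,H]$.

Write $u\preceq v$ if $u\leq v+a\deg\tau_n+b\deg\tau_H$ for some rational $a,b\geq0$ independent of the weights. The entries are positive, so $d_1(h)\leq n\deg\tau_h$ for $h=n$ and $h=H$. By convexity, $d_1(h)\preceq0$ for $n\leq h\leq H$. Iterating \eqref{pivot} gives $d_k(h)-d_{k-1}(h-2)\leq d_1(h)$. Hence
\begin{equation}\label{descent}
d_k(h)\preceq d_{k-1}(h-2)\qquad\text{for } k\geq1,\quad \max(n,2k-1)\leq h\leq H .
\end{equation}
Repeated use of \eqref{descent} yields
\[
\deg E=d_{H/2}(H)\preceq d_n(2n),\qquad d_n(3n-2)\preceq d_1(n)\preceq0 .
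\]
Finally, by convexity of $d_n$,
\[
(n-1)\,d_n(2n)\leq(n-2)\,d_n(2n-1)+d_n(3n-2),
\]
and $d_n(2n-1)=\deg D$.
\end{proof}

Return to characteristic $p$. A vector $\omega\in\frac1{p-1}\Z^{2I}$ is called \emph{admissible} if there exists $S\in\cL\big((p-1)(2\cdot\one+\omega)\big)$ with $TS=1$. For $Y\subset I$, set
\[
\omega_Y=(\xi_Y,-\xi_Y),\qquad \xi_Y=\sum_{c\in Y}(\Lambda_c-\Lambda_{c-1}).
\]

\begin{proposition}\label{adm}
For every large prime $p$ there is $\varepsilon>0$ such that, for all $Y\subset I$, the vectors $\omega_Y$ and $\big(1-(n-1)\varepsilon\big)\omega_Y-\varepsilon\one$ are admissible. In particular $-\varepsilon\one$ is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{degrees}, $D$ and $\Theta/E$ belong to $\cL(\one)$. For $\Theta_{2c}$, use the bound $(\Lambda_c,\Lambda_{c-1})$ if $c\in Y$ and the bound $(\Lambda_{c-1},\Lambda_c)$ otherwise. This gives $E\in\cL(\one+\omega_Y)$. So $\omega_Y$ is admissible, with $S=\Theta^{p-1}$.

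Let $a,b$ be as in Proposition \ref{ineq}. For an integer $m\geq1$ with $ma,mb\in\Z$, consider the Laurent polynomial with integer coefficients
\[
f=D^{m(n-2)}\,\tau_n^{ma}\,\tau_H^{mb}\,E^{-m(n-1)} .
\]
Then $\deg f\geq0$ for all choices of the weights, so the Newton polytope of $f$ contains the origin. By a theorem of Duistermaat and van der Kallen \cite{dk}, a complex Laurent polynomial with this property has a positive power with nonzero constant term. After replacing $m$ by a multiple, $\ct f\neq0$.

Let $p$ exceed $|\ct f|$, $m(n-1)$ and the absolute values of the exponents of $f$. Then
\[
S=\Theta^{p-1}f=(\Theta/E)^{p-1}\,E^{p-1-m(n-1)}\,D^{m(n-2)}\,\tau_n^{ma}\,\tau_H^{mb}
\]
is a polynomial, and $TS=\ct f\neq0$ by Lemma \ref{constant}. By Lemma \ref{basic},
\[
S\in\cL\Big(\big(2(p-1)-m\big)\one+\big(p-1-m(n-1)\big)\omega_Y\Big).
\]
Divide $S$ by $\ct f$ and take $\varepsilon=m/(p-1)$. The last assertion is the case $Y=\emptyset$.
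\end{proof}

\section{Existence of the embeddings}

\begin{theorem}\label{main}
Let $\mathfrak g$ be of type $A_{n-1}^{(1)}$ or $C_n^{(1)}$, $n\geq2$. Let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights which satisfy $\lambda+\mu=\lambda'+\mu'$ and \eqref{small}. Then $V(\lambda)\otimes V(\mu)$ embeds in $V(\lambda')\otimes V(\mu')$.
\end{theorem}

Set $\sigma=\lambda+\mu$. Fix $H$, a large prime $p>\sigma(I)$, and a form $P\in\cL(\lambda,\mu)$ over $\mathbb F_p$. By Proposition \ref{reduction}, it is enough to prove that $P\in\cL(\lambda',\mu')$. Type $C$ can be settled at once. Type $A$ needs three further lemmas.

\begin{proof}[Proof of Theorem \ref{main} in type $C$]
The connected subsets of $I=\{0,\dots,n\}$ are the intervals. Let $\xi\in\Z^I$ satisfy $|\xi(J)|\leq p-1$ for all intervals $J$. Then
\begin{equation}\label{slack}
\Theta^{p-1}\in\cL\big(2(p-1)\rho+\xi,\ 2(p-1)\rho-\xi\big).
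\end{equation}
To see this, write $\xi_c=a_c-a_{c+1}$ with integers $a_0,\dots,a_{n+1}\in[0,p-1]$. For $1\leq c\leq n$, give $a_c$ of the factors $\Theta_{2c}$ the bound $(\Lambda_c,\Lambda_{c-1})$, and give the other $p-1-a_c$ the opposite bound. Together with the factors $\Theta_{2c+1}$, this yields exactly the bounds in \eqref{slack} at the nodes $0<c<n$. At the node $0$ it yields $(2p-2-a_1,\ p-1+a_1)$, and at the node $n$ it yields $(p-1+a_n,\ 2p-2-a_n)$. These do not exceed the bounds in \eqref{slack}.

Let $\mathcal X=\{\nu\in\Z^I: P\in\cL(\nu,\sigma-\nu)\}$. It contains $\lambda$ and $\mu$, and its elements satisfy $0\leq\nu\leq\sigma$. Suppose that $\nu\in\mathcal X$, that $\nu\neq\lambda'$, and that $\lambda'(J)$ lies between $\nu(J)$ and $\mu(J)$ for all intervals $J$. For $0\leq c\leq n+1$ let $b_c=\sum_{d<c}(\nu_d-\lambda'_d)$. Let $\chi_c=1$ if $b_c=\max b$, and $\chi_c=0$ otherwise. Set $\gamma_c=\chi_{c+1}-\chi_c$.

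For every interval $J$, $\gamma(J)\in\{0,\pm1\}$. If $\gamma(J)\neq0$, then $(\nu-\lambda')(J)$, and hence also $(\nu-\mu)(J)$, is nonzero with the sign of $\gamma(J)$. As $|(\nu-\mu)(J)|<p$, the vector $\xi=\nu-\mu-p\gamma$ satisfies $|\xi(J)|\leq p-1$. Now
\[
P^p=P^{p-1}P\in\cL\big(p\nu-(\nu-\mu),\ p(\sigma-\nu)+(\nu-\mu)\big).
\]
By \eqref{slack}, $P^p\Theta^{p-1}\in\cL\big(pz+2(p-1)\one\big)$, where $z=(\nu-\gamma,\ \sigma-\nu+\gamma)$. Since $T(P^p\Theta^{p-1})=P$, Lemma \ref{trace} gives $\nu-\gamma\in\mathcal X$.

Each $\lambda'(J)$ still lies between $(\nu-\gamma)(J)$ and $\mu(J)$, and $\max b-\min b$ has dropped by one. Starting from $\nu=\lambda$, the process therefore ends at $\lambda'\in\mathcal X$.
\end{proof}

For the rest of the section, $\mathfrak g$ is of type $A$. Let $\Gamma$ be the set of $y\in\Q^{2I}$ such that $My$ is integral and $P^M\in\cL(My)$ for some $M\geq1$. By Lemma \ref{basic}, $\Gamma$ contains $(\lambda,\mu)$ and $(\mu,\lambda)$. It is stable under rational convex combinations and under addition of nonnegative rational vectors. Its closure $\overline\Gamma$ is thus a convex subset of the nonnegative orthant with nonempty interior, and every rational interior point of $\overline\Gamma$ belongs to $\Gamma$.

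The first lemma uses the iteration of a splitting, a standard device in the theory of $F$-singularities.

\begin{lemma}\label{round}
Let $y\in\Gamma$, let $\omega$ be admissible and let $M\geq1$. If $z\in\Z^{2I}$ satisfies $z>My+\omega$, then $P^M\in\cL(z)$.
\end{lemma}

\begin{proof}
Let $Q=P^M$ and $z_m=p^m(z-\omega)+\omega$. Then $z_0=z$ and $z_{m+1}=pz_m-(p-1)\omega$, so all $z_m$ are integral. Choose $N$ with $P^N\in\cL(Ny)$, and write $Mp^m=aN+b$ with $0\leq b<N$. Then $Q^{p^m}\in\cL\big(aNy+b(\lambda,\mu)\big)$. Since $z-\omega>My\geq0$, it follows that $Q^{p^m}\in\cL(z_m)$ for large $m$.

Let $S$ be as in the definition of admissibility. If $Q^{p^{m+1}}\in\cL(z_{m+1})$, then $Q^{p^{m+1}}S\in\cL\big(pz_m+2(p-1)\one\big)$, and $T$ sends this form to $Q^{p^m}$. By Lemma \ref{trace}, $Q^{p^m}\in\cL(z_m)$. Descend to $m=0$.
\end{proof}

A closed half-space containing $\overline\Gamma$ is called \emph{tangent} if its boundary is the only supporting hyperplane of $\overline\Gamma$ at some point. A closed convex set with nonempty interior is the intersection of its tangent half-spaces (\cite{r} Theorem 18.8).

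\begin{lemma}\label{normal}
The inward normal $u$ of a tangent half-space of $\overline\Gamma$ can be scaled so that it has nonnegative integer coordinates and $u\cdot\omega\geq-1$ for all admissible $\omega$.
\end{lemma}

\begin{proof}
The coordinates of $u$ are nonnegative, because $\overline\Gamma$ is stable under addition of nonnegative vectors. Let $y_0$ be the point of tangency. Suppose that for some $\zeta\in\Z^{2I}$ and some admissible $\omega$,
\begin{equation}\label{absurd}
0<u\cdot\zeta<-u\cdot\omega .
\end{equation}
Choose a rational $\omega'>\omega$ with $u\cdot\zeta<-u\cdot\omega'$. For each $M\geq1$, take a lattice point nearest to $My_0$ and add a suitable multiple of $\zeta$. This gives $z_M\in\Z^{2I}$, at bounded distance from $My_0$, with
\[
-u\cdot\zeta\leq u\cdot(z_M-My_0)<0 .
\]
The vectors $z_M-\omega'-My_0$ stay in a compact subset of the open half-space $\{w: u\cdot w>0\}$. By tangency, this half-space is the increasing union of the open sets $M(\operatorname{int}\overline\Gamma-y_0)$. So for large $M$, the rational point $y=(z_M-\omega')/M$ is interior to $\overline\Gamma$, and belongs to $\Gamma$. As $z_M>My+\omega$, Lemma \ref{round} gives $z_M/M\in\Gamma$. This contradicts $u\cdot(z_M/M-y_0)<0$.

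Hence \eqref{absurd} never holds. The case $\omega=-\varepsilon\one$ shows that the subgroup $u\cdot\Z^{2I}$ of $\mathbb R$ is discrete. Scale $u$ so that this subgroup is $\Z$, and take $\zeta$ with $u\cdot\zeta=1$.
\end{proof}

\begin{lemma}\label{shape}
Let $u=(u',u'')$ be as in Lemma \ref{normal}. Then $v=u'-u''$ is a scalar multiple of the indicator function of a connected subset of $I$.
\end{lemma}

\begin{proof}
Let $Y=\{c: v_c<v_{c-1}\}$ and
\[
\theta=\sum_{c\in Y}(v_{c-1}-v_c)=\frac12\sum_{c\in I}|v_c-v_{c-1}| .
\]
Then $u\cdot\omega_Y=-\theta$, so the integer $\theta$ is $0$ or $1$. If $\theta=0$, $v$ is constant and the statement holds with the subset $I$.

If $\theta=1$, then $v$ takes two consecutive integer values, on two complementary arcs of $I$. Apply Lemma \ref{normal} to the second vector of Proposition \ref{adm} to get
\[
-1+(n-1)\varepsilon-\varepsilon\,u\cdot\one\geq-1 .
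\]
Hence $\sum_c|v_c|\leq u\cdot\one\leq n-1$, and $v$ vanishes at some node. One of its two values is therefore $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in type $A$]
Consider a tangent half-space of $\overline\Gamma$, with $u$ and $v$ as above. For any $\nu$,
\[
u\cdot(\nu,\sigma-\nu)=u''\cdot\sigma+v\cdot\nu .
\]
By Lemma \ref{shape} and \eqref{small}, $v\cdot\lambda'$ lies between $v\cdot\lambda$ and $v\cdot\mu$. The half-space contains $(\lambda,\mu)$ and $(\mu,\lambda)$, so it contains $z'=(\lambda',\mu')$. Thus $z'\in\overline\Gamma$.

Choose $y\in\Gamma$ so close to $z'$ that $z'>y-\varepsilon\one$. As $-\varepsilon\one$ is admissible, Lemma \ref{round} with $M=1$ gives $P\in\cL(z')$.
\end{proof}

\section{The converse in type $A$}

Fei showed that \eqref{balance} is necessary for all positive real coroots if the embedding is to survive two operations: adding a common dominant weight, and repeating the labels so as to pass from $n$ to a multiple of $n$ (\cite{f} Theorem C). When $n$ is kept fixed, the exact condition is the small order.

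\begin{theorem}\label{converse}
Let $\mathfrak g$ be of type $A_{n-1}^{(1)}$, and let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights with $\lambda+\mu=\lambda'+\mu'$. Then \eqref{small} holds if and only if
\[
V(\lambda+\kappa)\otimes V(\mu+\kappa)\hookrightarrow V(\lambda'+\kappa)\otimes V(\mu'+\kappa)
\]
for every dominant integral weight $\kappa$.
\end{theorem}

\begin{proof}
Condition \eqref{small} is not affected by adding $\kappa$, so it is sufficient by Theorem \ref{main}. Assume conversely that all the embeddings exist.

Let $J\neq I$ be an arc with $m-1$ nodes. For $\beta$ supported on $J$, the formula in the proof of Proposition \ref{reduction} shows that the multiplicities are those of the subalgebra $\mathfrak{sl}_m$ attached to $J$. Represent the restriction of a weight to $J$ by a partition with $m$ parts, the last of which is $0$. The first part for $\lambda$ is then $\lambda(J)$.

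In the tensor product of the $GL_m$-modules attached to partitions $a$ and $b$, the largest possible last part of a constituent is
\begin{equation}\label{last}
\min_{1\leq i\leq m}(a_i+b_{m+1-i}).
\end{equation}
This is an upper bound by Weyl's inequalities (see \cite{fu}). It is attained because the decreasing rearrangement of $(a_i+b_{m+1-i})_i$ is a constituent \cite{prv}. Let $\kappa$ restrict to the partition $k_i=N(m^2-i^2)$, so that
\[
k_i+k_{m+1-i}=k_1+2N(i-1)(m-i).
\]
For large $N$, the minimum \eqref{last} for $(\lambda+\kappa,\mu+\kappa)$ is reached at $i=1$ or $i=m$, and equals $k_1+\min(\lambda(J),\mu(J))$. The same holds for the second pair. This gives \eqref{small} for $J$.

It remains to treat $J=I$. Let $\chi_\lambda(q)$ be the graded dimension of $V(\lambda)$, graded by the coefficient of $\alpha_0$ in the distance to the highest weight. If $k=\lambda(I)$, the asymptotic formula of Kac and Peterson (\cite{kp}, \cite{k} Chapter 13) gives
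\[
\lim_{y\to0^+}y\log\chi_\lambda(e^{-y})=\frac{\pi^2}{6}\,c(k),\qquad c(k)=\frac{k(n^2-1)}{k+n}.
\]
The embedding for $\kappa=0$ therefore implies
\[
c(\lambda(I))+c(\mu(I))\leq c(\lambda'(I))+c(\mu'(I)).
\]
As $c$ is strictly concave and the total level is fixed, this is \eqref{small} for $J=I$.
\end{proof}

\section{The other affine types and some open problems}

The question of Goertzen and Jeralds is not settled here for the remaining affine types. Proposition \ref{reduction} and Lemmas \ref{trace} and \ref{round} use nothing specific to types $A$ and $C$, and Lemma \ref{normal} only needs an admissible vector with negative coordinates. What is missing is a substitute for $\Theta$. For orthogonal matrices the antidiagonal entries of the Lie algebra vanish, and the construction of section 2 does not carry over as it stands.

The proof compares dimensions, and does not single out an embedding in \eqref{embed}. It would be interesting to construct one explicitly. It would also be interesting to know whether Theorem \ref{converse} holds in type $C$.

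\end{document}
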